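\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\pv}{\mathsf{p}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\refitem}{\par\smallskip\noindent\hangindent=12pt}

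\title{\bf Optimal Design Sensitivity for Observational Studies of Aberrant Response: A Universal Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The design sensitivity of a test is the amount of hidden bias that it can distinguish from a treatment effect in a large matched study. For studies of aberrant response, Heng, Kang, Small and Fogarty combined two tests so that the design sensitivity is at least that of the better one. We construct one test whose design sensitivity is at least that of \emph{every} valid test, under every distribution of independent and identically distributed strata. The test is valid in finite samples and also has the largest possible Bahadur slope at each level of bias. In three of the four main models of Heng et al., their design sensitivity is finite and ours is infinite; in the fourth, we show that theirs cannot be improved. When the optimum is infinite, we find how fast the sensitivity value can grow with the sample size. A simple rank test adapts to this rate under a monotone likelihood ratio, and no test adapts to it in general.
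\end{abstract}

\noindent{\it Keywords:} Aberrant null; Bahadur efficiency; Causal inference; Design sensitivity; Sensitivity analysis; Super-adaptivity.

\section{Introduction}

\subsection{How insensitive to hidden bias can a study of aberrant response be?}

A study of child growth, anemia or birth weight often asks whether an exposure produces harmful values of the response, or makes such values worse. Rosenbaum and Silber (2008) called these aberrant effects. Without randomization, evidence of such an effect is judged by how much hidden bias would be needed to explain it away. The answer depends on the test, even in the limit of large samples, where it is called the design sensitivity (Rosenbaum, 2004).

Heng et al.\ (2021) compared two tests for matched studies. The Mantel--Haenszel test counts aberrant responses, and the aberrant rank test ranks them by severity. In one normal model the two design sensitivities are $5.30$ and $6.50$, while in a Laplace model the order is reversed. Heng et al.\ therefore combined the tests by two-stage programming. Their Theorem 2 states that the resulting design sensitivity satisfies
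\begin{equation}\label{eq:super}
\tG_{1:2}\geq\max\{\tG_1,\tG_2\},
\end{equation}
and that the inequality can be strict, a property they named super-adaptivity.

Other adaptive methods enlarge the family of competing tests. Following Rosenbaum (2012), Howard and Pimentel (2021) attain the best design sensitivity among all truncations of a signed rank statistic in pairs, and show that it can be infinite. Cohen et al.\ (2020) attain the best among nonnegative combinations of finitely many statistics, and Bekerman et al.\ (2026) do so by sample splitting. With multiple controls, conditioning (Rosenbaum, 2025) and tilting (Fogarty, 2025) raise the design sensitivity in many models. Bahadur slopes of particular statistics are given by Rosenbaum (2015, 2024) and Heng et al.\ (2024). These results compare tests within a chosen family. They leave open how well an arbitrary test can do, and whether a test that does not know the distribution can do that well.

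\subsection{Our contributions}

We answer both questions. Our results come in three parts.

In the first part, we replace (\ref{eq:super}) by an identity and characterize when the inequality is strict (Theorem~\ref{th:two}). This shows where two-stage programming stops.

The second part contains the main result, Theorem~\ref{th:main}. One test attains the largest design sensitivity and the largest Bahadur slope available to any valid test. No moment, density or shape condition is needed. The theorem covers the aberrant null, Fisher's null and their one-sided versions, with multivariate responses, covariates and full matching. Any existing analysis can acquire this optimality at the price of multiplying its p-value by at most $1+1/I$, where $I$ is the number of strata. Theorem~\ref{th:explicit} gives the optimal values in closed form in the standard settings.

An infinite design sensitivity says nothing about how much bias can be excluded with $I$ strata. In the third part, we determine the order of this quantity (Theorem~\ref{th:finite}). One rank test attains it for every unbounded monotone likelihood ratio that is bounded away from zero (Theorem~\ref{th:tail}). The strongest conceivable statement, that one test attains it for every distribution, is false (Theorem~\ref{th:no}).

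Several ideas are borrowed. Testing with the Kullback--Leibler distance from the empirical distribution to the null on finite partitions is due to Hoeffding (1965) and Tusn\'ady (1977). The upper bound on slopes is that of Bahadur (1967) and Raghavachari (1970). Shekhar (2025) and Ram and Ramdas (2026) give related results for weakly compact nulls with i.i.d.\ data. For a general composite null, the smallest Kullback--Leibler distance need not be attainable as an exponent (see Degenne and Serr\'e, 2026). We prove that it is attainable here, although under the null the strata are not identically distributed and the potential responses need not be determined by the data. For pairs, the role of a density ratio in design sensitivity appears in Rosenbaum (2010) and Howard and Pimentel (2021).

\section{Notation and reviews}

\subsection{Matched strata, null hypotheses and sensitivity analysis}

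There are $I$ strata of $m\geq2$ individuals. In stratum $i$, individual $J_i\in[m]=\{1,\dots,m\}$ is treated and the others are controls; Appendix B covers full matching. Individual $ij$ has potential responses $r_{Tij},r_{Cij}\in\R^d$, and $W_i=((r_{Tij},r_{Cij}))_{j\in[m]}$ is the \emph{table} of the stratum. We observe
\[
X_i=\obs(W_i,J_i)=(J_i,R_{i1},\dots,R_{im}),
\]
where $R_{ij}=r_{Tij}$ if $j=J_i$ and $R_{ij}=r_{Cij}$ otherwise.

Let $\cF$ consist of the tables and the unobserved covariates. We condition on the matched design throughout. The sensitivity model of Rosenbaum (2002, Chapter 4) with parameter $\Gamma\geq1$ says that, given $\cF$, the $J_i$ are independent, with arbitrary probability vectors $p_i$ in
\[
\cP_\Gamma=\Big\{p\in[0,1]^m:\ \sum_jp_j=1,\quad p_j\leq\Gamma p_k\ \text{for all } j,k\Big\}.
\]

A null hypothesis is a set $H\subset\R^d\times\R^d$ asserted to contain every pair $(r_{Tij},r_{Cij})$. Given a Borel set $\cA$ of aberrant values, the aberrant null is
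\[
H^{\cA}=\{(r,r'): r=r',\ \text{or both $r$ and $r'$ lie outside }\cA\}.
\]
Fisher's null is the case $\cA=\R^d$. When $d=1$ and $\cA=[c,\infty)$, the one-sided null $H^{\leq}=\{(r,r'): r\leq r'\text{ or }r<c\}$ says that treatment neither causes nor aggravates aberration. For $c=-\infty$ it is the bounded null of Caughey et al.\ (2023). Covariates may be included as extra coordinates on which $H$ demands equality.

\begin{Assumption}[Approximable null]\label{as:null}
$H$ contains the diagonal. There are finite Borel partitions $\cC_1,\cC_2,\dots$ of $\R^d$, each refining the previous one, that together separate points. For each $(r,r')\notin H$ there are $l$ and $C,C'\in\cC_l$ such that $C\times C'$ contains $(r,r')$ and is disjoint from $H$.
\end{Assumption}

All the nulls above satisfy Assumption~\ref{as:null}. One may take the partition generated by $\cA$ and the dyadic cubes of side $2^{-l}$ in $[-l,l)^d$.

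When discussing $H^{\cA}$ or $H^{\leq}$, we fix a value $r_0\notin\cA$ and define the \emph{censored} response $Y_{ij}$ to be $R_{ij}$ if $R_{ij}\in\cA$ and $r_0$ otherwise. If $\cA=\R^d$, then $Y_{ij}=R_{ij}$. Under $H^{\cA}$, the vector $\bY_i=(Y_{i1},\dots,Y_{im})$ is fixed by $\cF$.

A test, possibly randomized, is \emph{valid} at level $\alpha\in(0,1)$ if its rejection probability given $\cF$ is at most $\alpha$ whenever $H$ and the sensitivity model hold. A p-value is valid if it gives a valid test at every level.

Let $\cN_\Gamma$ be the set of laws of $\obs(W,J)$, where $(W,J)$ has a law $\mu$ on $H^m\times[m]$ with
\begin{equation}\label{eq:null}
\mu(B\times\{j\})\leq\Gamma\,\mu(B\times\{k\})\quad\text{for all Borel $B$ and all $j,k$}.
\end{equation}
Condition (\ref{eq:null}) says that the law of $J$ given $W$ lies in $\cP_\Gamma$. Hence a valid test rejects with probability at most $\alpha$ when the $X_i$ are i.i.d.\ from any $Q\in\cN_\Gamma$. We call a test \emph{asymptotically valid} if, for each such $Q$, the limit superior of that probability is at most $\alpha$.

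\subsection{Design sensitivity, Bahadur slope and sensitivity value}

The following assumption is used to study power. It is never needed for validity.

\begin{Assumption}[i.i.d.\ strata]\label{as:iid}
$X_1,X_2,\dots$ are i.i.d.\ from a law $P$.
\end{Assumption}

In the usual favorable situation, $J_i$ is uniform and independent of $W_i$, but $P$ may be arbitrary. We drop the index $i$ for a generic stratum.

Let $\Psi_{\Gamma,I}$ be the power under $P$ of a level-$\alpha$ test performed at $\Gamma$. Its design sensitivity is $\tG=\sup\{\Gamma\geq1:\Psi_{\Gamma,I}\to1\}$, with $\sup\emptyset=1$. We say that $\tG$ is \emph{sharp} if $\Psi_{\Gamma,I}\to1$ for all $\Gamma<\tG$ and $\Psi_{\Gamma,I}\to0$ for all $\Gamma>\tG$. The Bahadur slope of a p-value $\pv_I(\Gamma)$ is the almost sure limit of $-2I^{-1}\log\pv_I(\Gamma)$. The sensitivity value is the supremum of the $\Gamma$ at which the test rejects on the data at hand (Zhao, 2019).

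\section{The existing approach: two-stage programming}

Consider $H^{\cA}$ and $K$ statistics $T_k=\sum_iq_{iJ_ik}$, whose scores $q_{ijk}$ depend on $\bY_1,\dots,\bY_I$. Let $\mu_{k,\mathbf p}$ and $\sigma_{k,\mathbf p}$ be the null mean and standard deviation of $T_k$ when the assignment probabilities are $\mathbf p=(p_1,\dots,p_I)$. Building on Fogarty and Small (2016), the method of Heng et al.\ (2021) rejects when
\begin{equation}\label{eq:two}
\min_{\mathbf p\in\cP_\Gamma^I}\ \max_{k\leq K}\ \{T_k-\mu_{k,\mathbf p}-z_I\sigma_{k,\mathbf p}\}\geq0.
\end{equation}
They take $K=2$. For $\alpha<1/2$, their critical value $z_I$ lies in a fixed interval $[0,\bar z]$, and we use nothing else about it. Let $\Lambda$ be the probability simplex in $\R^K$.

\begin{Assumption}[Convergent scores]\label{as:scores}
After each statistic is rescaled by a positive constant depending on $I$, we have $\max_{i,j,k}|q_{ijk}-\psi_{jk}(\bY_i)|\to0$ in probability, for square-integrable functions $\psi_{jk}$. For each $\lambda\in\Lambda$, the $m$ numbers $\psi_{j\lambda}(\bY)=\sum_k\lambda_k\psi_{jk}(\bY)$ are, with positive probability, not all equal.
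\end{Assumption}

For the Mantel--Haenszel and aberrant rank statistics, the Glivenko--Cantelli theorem gives $\psi_{j1}=\mathbf 1(Y_j\geq c)$ and $\psi_{j2}=G(Y_j)$, where $G(v)=m^{-1}\sum_j\PP(c\leq R_j\leq v)$. Assumption~\ref{as:scores} then holds as soon as a stratum can contain both aberrant and non-aberrant responses. Define
\[
\Delta_\lambda(\Gamma)=\E\,\psi_{J\lambda}(\bY)-\E\max_{p\in\cP_\Gamma}\sum_jp_j\psi_{j\lambda}(\bY),
\qquad \tG_\lambda=\sup\{\Gamma\geq1:\Delta_\lambda(\Gamma)>0\}.
\]

\begin{Theorem}[Design sensitivity of two-stage programming]\label{th:two}
Let Assumptions~\ref{as:iid} and \ref{as:scores} hold.
\begin{enumerate}
\item[(i)] The test (\ref{eq:two}) has sharp design sensitivity $\tG_{1:K}=\sup_{\lambda\in\Lambda}\tG_\lambda$. This is finite if $\PP(\psi_{J\lambda}<\max_j\psi_{j\lambda})>0$ for every $\lambda\in\Lambda$.
\item[(ii)] Let $K=2$, and suppose that the component design sensitivities satisfy $\tG_2\leq\tG_1$ and $1<\tG_1<\infty$. Let $\mathcal M(\bY)$ be the set of maximizers of $\sum_jp_j\psi_{j1}(\bY)$ over $\cP_{\tG_1}$. Then $\tG_{1:2}>\tG_1$ if and only if
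\[
\E\,\psi_{J2}(\bY)>\E\max_{p\in\mathcal M(\bY)}\sum_jp_j\psi_{j2}(\bY).
\]
\end{enumerate}
\end{Theorem}

All proofs are in Appendix A. The case $K=1$ identifies $\tG_\lambda$ as the design sensitivity of $\sum_k\lambda_kT_k$, and contains the formula in Theorem 1 of Heng et al.\ (2021). Super-adaptivity therefore occurs exactly when a mixture of the statistics beats each of them. The proof exchanges a minimum and a maximum, as Bekerman et al.\ (2026) do for the game of Cohen et al.\ (2020). By (i), combining the Mantel--Haenszel and aberrant rank tests gives a finite design sensitivity whenever a control can be aberrant while the treated individual is not.

\section{A universal adaptive approach}

\subsection{The test}

At level $l$, replace each response by the cell of $\cC_l$ that contains it. A stratum then takes one of $M_l=m|\cC_l|^m$ values. Let $\widehat P_l$ be the empirical distribution of these coarsened strata.

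Let $H_l$ be the set of pairs of cells whose product meets $H$. Define $\cN_{\Gamma,l}$ in the same way as $\cN_\Gamma$, with the finite set $H_l$ in place of $H$. It is a compact convex polytope, and it contains the coarsening of every member of $\cN_\Gamma$. With $\KL$ denoting Kullback--Leibler divergence, put
\begin{align}
\widehat D_l(\Gamma)&=\min_{Q\in\cN_{\Gamma,l}}\KL(\widehat P_l\,\|\,Q),\label{eq:Dhat}\\
\pv^{U}_I(\Gamma)&=\min\Big\{1,\ \min_{l\leq I}\ l(l+1)(I+1)^{M_l}e^{-I\widehat D_l(\Gamma)}\Big\}.\label{eq:pU}
\end{align}

\begin{algorithm}[ht]
\textbf{Input:} the strata $X_1,\dots,X_I$, the null $H$, the partitions, $\Gamma$ and $\alpha$\;
\textbf{Step 1:} for each $l\leq I$ with $(I+1)^{M_l}<m^I$, solve the convex program (\ref{eq:Dhat})\;
\textbf{Step 2:} compute (\ref{eq:pU}) from these levels\;
\textbf{Output:} reject if $\pv^U_I(\Gamma)\leq\alpha$.
\caption{The universal test}
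\end{algorithm}

Because $H$ contains the diagonal, replacing $J$ by an independent uniform index turns any law into a null law. Hence $\widehat D_l\leq\log m$, and the levels omitted in Step 1 cannot affect (\ref{eq:pU}). Each program that remains has at most $M_l^2\leq(I\log_2m)^2$ variables.

\subsection{Optimality among all valid tests}

Define
\[
\Gamma^*=\inf\{\Gamma\geq1:P\in\cN_\Gamma\},\qquad D(\Gamma)=\inf_{Q\in\cN_\Gamma}\KL(P\,\|\,Q),
\]
with $\inf\emptyset=\infty$. Thus $\Gamma^*$ is the smallest bias that can reproduce the whole distribution of the data under the null.

\begin{Theorem}[Universal optimality]\label{th:main}
Let Assumption~\ref{as:null} hold.
\begin{enumerate}
\item[(i)] $\pv^U_I(\Gamma)$ is nondecreasing in $\Gamma$. Under $H$ and the sensitivity model, for every $I$ and every $\alpha\in(0,1)$,
\[
\PP\{\pv_I^U(\Gamma)\leq\alpha\mid\cF\}\leq\alpha/(I+1).
\]
\end{enumerate}
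Let Assumption~\ref{as:iid} hold as well, with any law $P$.
\begin{enumerate}
\item[(ii)] For every $\Gamma$, the universal test has Bahadur slope $2D(\Gamma)$. Every valid p-value satisfies $\limsup_I\{-2I^{-1}\log\pv_I(\Gamma)\}\leq2D(\Gamma)$ almost surely.
\item[(iii)] The universal test has sharp design sensitivity $\Gamma^*$. At any $\Gamma\geq\Gamma^*$, every valid test has $\Psi_{\Gamma,I}\leq\alpha$ for all $I$, and every asymptotically valid test has $\limsup_I\Psi_{\Gamma,I}\leq\alpha$.
\end{enumerate}
\end{Theorem}

So the maximum over two tests in (\ref{eq:super}) can be replaced by the supremum over all tests, including those designed with knowledge of $P$. Moreover, by (i), the universal test uses only a fraction $1/(I+1)$ of its level. The rest can be given to any other test.

\begin{Corollary}[Improving any sensitivity analysis]\label{cor}
For a p-value $\pv_I'(\Gamma)$, let
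\[
\pv_I''(\Gamma)=\min\{\pv^U_I(\Gamma),\ (1+1/I)\,\pv_I'(\Gamma)\}.
\]
If $\pv'$ is valid, then $\pv''$ is valid, with design sensitivity $\Gamma^*$ and slope $2D(\Gamma)$ for every $P$. If $\pv'$ is asymptotically valid, then so is $\pv''$, and its design sensitivity is $\Gamma^*$.
\end{Corollary}

\subsection{Explicit formulas}

For the null $H^{\cA}$, call $P$ \emph{reducible} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $R_j=Y_j$ for all $j$;
\item[(b)] $m=2$;
\item[(c)] $J$ is uniform and, given $J$, the responses are independent, with law $F_1$ for the treated individual and $F_0$ for each control.
\end{enumerate}
Case (a) includes Fisher's null. Applied to the law of $(J,\bY)$, it also covers, for any $P$, all tests that use only the censored responses.

Let $\pi_j(\bY)=\PP(J=j\mid\bY)$ and $\clip(t;a,b)=\min\{\max(t,a),b\}$. Define
\begin{equation}\label{eq:clip}
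p^\Gamma_j=\clip(\pi_j;a,\Gamma a),\qquad\text{with $a>0$ chosen so that }\sum_jp^\Gamma_j=1.
\end{equation}
Each coordinate is continuous and nondecreasing in $a$, and the sum runs from $0$ to $\infty$. So the vector $p^\Gamma$ exists, is unique, and lies in $\cP_\Gamma$.

\begin{Theorem}[The optimal values]\label{th:explicit}
For the null $H^{\cA}$ and a reducible $P$,
\[
\Gamma^*=\esssup\frac{\max_j\pi_j(\bY)}{\min_j\pi_j(\bY)},\qquad
D(\Gamma)=\E\sum_j\pi_j(\bY)\log\frac{\pi_j(\bY)}{p^\Gamma_j(\bY)}.
\]
In case (c), suppose that the treated censored response has a density $L$, with $0<L<\infty$, relative to the control censored response. Then $\Gamma^*=\esssup L/\essinf L$. If also $\cA=[c,\infty)$ and $L$ is nondecreasing on $\{r_0\}\cup\cA$, then $\Gamma^*$ and $D(\Gamma)$ are the same for $H^{\leq}$ as for $H^{\cA}$.
\end{Theorem}

Reducibility cannot be dropped: with two or more controls, the non-aberrant responses can carry information about aberrant effects. Let $m=3$ and $\cA=[1,\infty)$, and let $J$ be uniform and independent of $W$. With probability $1/2$, all three individuals have $(r_T,r_C)=(1,0)$. Otherwise they have $r_T=r_C$, drawn independently and uniformly from $\{-1,1\}$. When exactly one response is aberrant, $\pi$ is a permutation of $(9,1,1)/11$, and otherwise $\pi$ is uniform. So no test based on censored responses has design sensitivity above $9$.

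Yet $\Gamma^*=\infty$. The event $\{J=1,R_1=1,R_3=0\}$ has positive probability. Under $H^{\cA}$ and (\ref{eq:null}), the same tables would give positive probability to $\{J=2,R_1=1,R_3=0\}$, which is impossible under $P$.

\subsection{Comparison in the models of Heng et al.}

Models 1--4 of Heng et al.\ (2021) belong to case (c), with $\cA=[1,\infty)$. The control law is standard normal in Models 1 and 3, and centered Laplace with unit variance in Models 2 and 4. The effect is $r_T=r_C+\beta$ with $\beta>0$ in Models 1 and 2, and $r_T=\delta r_C$ with $\delta>1$ in Models 3 and 4.

In Models 1, 3 and 4, $L$ is unbounded, so $\Gamma^*=\infty$. Two-stage programming has finite design sensitivity there by Theorem~\ref{th:two}.

In Model 2 with $\beta\leq1$, $L$ is constant on $\cA$, and
\[
\Gamma^*=\frac{2e^{\sqrt2}-1}{2e^{\sqrt2(1-\beta)}-1}.
\]
At this value of $\Gamma$, the vector $\pi$ is itself a worst-case assignment for the Mantel--Haenszel scores. That test therefore has design sensitivity $\Gamma^*$, and no valid test does better. Since $\pi\in\cP_{\Gamma^*}$ gives $\Delta_\lambda(\Gamma^*)\leq0$ for every $\lambda$, equality holds in (\ref{eq:super}). Table~\ref{tab} summarizes the comparison.

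\begin{table}[ht]
\centering
\caption{Design sensitivities for $m=4$, $\beta=1$ and $\delta=2$. The first two numerical columns are Monte Carlo values from Heng et al.\ (2021); the exact value behind $7.21$ is $2e^{\sqrt2}-1\approx7.23$. The last column is the order of the best sensitivity value, from Section~\ref{sec:value}.}
\label{tab}
\smallskip\small
\begin{tabular}{cccccc}
\toprule
Model & Mantel--Haenszel & Aberrant rank & Two-stage & Universal & Best growth\\
\midrule
1 & 5.30 & 6.50 & finite & $\infty$ & $\exp(\sqrt{2\log I})$\\
2 & 7.21 & 5.93 & 7.23 & 7.23 & bounded\\
3 & 2.37 & 4.07 & finite & $\infty$ & $(I/\sqrt{\log I})^{3/4}$\\
4 & 2.37 & 3.36 & finite & $\infty$ & $I^{1/2}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Sensitivity values when the design sensitivity is infinite}\label{sec:value}

\subsection{The best sensitivity value at each sample size}

Let $J'$ be a control chosen uniformly at random from the stratum. For real $n\geq1$, define
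\begin{equation}\label{eq:g}
g(n)=\sup\big\{\E\,\phi(\bY,J,J'):\ 0\leq\phi\leq n,\ \ \E\,\phi(\bY,J',J)\leq1\big\}.
\end{equation}
Thus $g(n)/n$ is the best power at level $1/n$ for telling $(\bY,J,J')$ from $(\bY,J',J)$. The supremum is attained, by the Neyman--Pearson lemma. It is immediate from (\ref{eq:g}) that $1\leq g(n)\leq g(\rho n)\leq\rho\,g(n)$ for $\rho\geq1$.

\begin{Theorem}[Finite-sample bounds]\label{th:finite}
Consider the null $H^{\cA}$ and a reducible $P$.
\begin{enumerate}
\item[(i)] For all $I$ and $\rho\geq1$, every valid test has $\Psi_{\Gamma,I}\leq\alpha+(m-1)/\rho$ at every $\Gamma\geq g(\rho I)$.
\item[(ii)] Let $\epsilon\in(0,1)$ and $\rho=\max\{16\epsilon^{-2}\log(1/\alpha),\,128\epsilon^{-3}\}$. For all $I\geq\rho$, some valid test, depending on $P$, has $\Psi_{\Gamma,I}\geq1-\epsilon$ whenever $1\leq\Gamma\leq(1-\epsilon)g(I/\rho)$.
\end{enumerate}
\end{Theorem}

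The best sensitivity value therefore has order $g(I)$. If $g$ is unbounded and slowly varying, the theorem determines it up to a factor $1+o(1)$. For example, for Fisher's null in case (c) with unit normal responses shifted by $\beta>0$,
\[
g(I)=I\,\bar\Phi\big(\bar\Phi^{-1}(1/I)-\sqrt2\beta\big)\sim\exp\big(2\beta\sqrt{\log I}-\beta^2\big),
\]
where $\bar\Phi=1-\Phi$ is the normal tail function. This quantifies the infinite design sensitivity found by Howard and Pimentel (2021).

\subsection{The tail test}

Let $\cA=[c,\infty)$ with $c$ finite. Keep the strata with exactly one aberrant response. List them in decreasing order of that response, breaking ties by stratum number. Mark an entry T if its aberrant individual is treated, and C otherwise. Let $N_k$ be the number of T's before the $k$th C, or the total number of T's if there are fewer than $k$ C's. Define
\[
\pv^T_I(\Gamma)=\min\Big\{1,\ \min_{k\geq1}\ k(k+1)\,\bar B_{k,\Gamma}(N_k)\Big\}.
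\]
Here $\bar B_{k,\Gamma}(w)$ is the probability of at least $w$ successes before the $k$th failure, in independent trials with odds of success $\Gamma/(m-1)$. This p-value is nondecreasing in $\Gamma$. The test is a relative of the uniform sign test of Howard and Pimentel (2021), with a boundary indexed by the number of failures.

\begin{Assumption}[Monotone, unbounded likelihood ratio]\label{as:mlr}
Case (c) holds, $F_0$ and $F_1$ are atomless, and $\theta_z=F_z((-\infty,c))\in(0,1)$ for $z=0,1$. The density $L$ of Theorem~\ref{th:explicit} exists and is nondecreasing on $[c,\infty)$, with $\esssup L=\infty$ and $L_{\min}=\essinf L>0$.
\end{Assumption}

Write $\bar F_z(x)=F_z((x,\infty))$, choose $x_n$ with $\bar F_0(x_n)=1/n$, and put
\[
h(n)=\frac{\theta_0}{\theta_1}\,n\,\bar F_1(x_n),\qquad \kappa=\frac{L(r_0)}{L_{\min}}\geq1 .
\]

\begin{Theorem}[Adaptation to the best rate]\label{th:tail}
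The p-value $\pv^T$ is valid for $H^{\leq}$, and hence for $H^{\cA}$. Under Assumption~\ref{as:mlr}, $h(n)\to\infty$ and $g(n)\leq\kappa h(n)$ for all large $n$. For each $\epsilon\in(0,1)$ there is $\rho\geq1$ such that, for all large $I$, the tail test has power at least $1-\epsilon$ at $\Gamma=(1-\epsilon)h(I/\rho)$.
\end{Theorem}

Since $h(\rho n)\leq\rho h(n)$, Theorems~\ref{th:finite} and \ref{th:tail} show that the sensitivity value of the tail test has the best possible order, $h(I)$. If $\kappa=1$ and $h$ is slowly varying, the constant is also the best possible. Indeed, for every $\epsilon\in(0,1)$, the power of the tail test then tends to one at $(1-\epsilon)h(I)$, while no valid test has limiting power above $\alpha$ at $(1+\epsilon)h(I)$. This happens in Model 1, where Mills' ratio gives
\[
h(I)\sim\frac{\Phi(c)}{\Phi(c-\beta)}\exp\big(\beta\sqrt{2\log I}-\beta^2/2\big).
\]
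In Models 3 and 4, $h(I)$ has order $(I/\sqrt{\log I})^{1-1/\delta^2}$ and $I^{1-1/\delta}$, respectively. Taking $\pv'=\pv^T$ in Corollary~\ref{cor} gives one valid test with the optimal design sensitivity and slope for every $P$, and the optimal rate under Assumption~\ref{as:mlr}.

\subsection{A limit to adaptation}

Some restriction on $P$ is necessary in Theorem~\ref{th:tail}. The next result is in the spirit of Devroye (1982).

\begin{Theorem}[No universal rate]\label{th:no}
Let $\cA=[c,\infty)$ with $c$ finite. Fix any valid level-$\alpha$ test of $H^{\cA}$, and any sequence $1\leq a_I\to\infty$. There is a law $P$ in case (c) with $g(n)=n$ for all $n\geq1$, under which $\liminf_I\Psi_{a_I,I}\leq\alpha$.
\end{Theorem}

For this law, a test that knows $P$ excludes biases of order $I$. The given test fails, along a subsequence, to exclude biases that grow as slowly as we please.

\section{Discussion}

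For i.i.d.\ strata, the best design sensitivity is the smallest bias that reproduces the distribution of the data, and it can be reached without knowing that distribution. The same holds for the best Bahadur slope. The best growth rate of the sensitivity value can be reached under a monotone likelihood ratio, but not in general.

Our results have limitations. The factor $(I+1)^{M_l}$ makes the universal test very conservative at ordinary sample sizes, so it should be used through Corollary~\ref{cor}. We report no simulations and make no claim that it improves power in small studies. The optimality statements assume i.i.d.\ strata, although validity does not. Section~\ref{sec:value} treats only reducible laws, and does not identify the best constant when the growth is polynomial.

\section*{References}
{\small
\refitem Bahadur, R. R. (1967). An optimal property of the likelihood ratio statistic. \textit{Proc. Fifth Berkeley Symp. Math. Statist. Probab.} \textbf{1} 13--26.
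\refitem Bekerman, W., Mehta, A., Hasson, R. E., Robinson, L. E., Small, D. S. and Fogarty, C. B. (2026). Powerful multivariate sensitivity analysis via sample splitting in an observational study of the effects of poverty on cardiovascular disease risk factors. arXiv:2606.04416.
\refitem Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. \textit{J. R. Stat. Soc. B} \textbf{85} 1471--1491.
\refitem Cohen, P. L., Olson, M. A. and Fogarty, C. B. (2020). Multivariate one-sided testing in matched observational studies as an adversarial game. \textit{Biometrika} \textbf{107} 809--825.
\refitem Degenne, R. and Serr\'e, G. (2026). The optimal rates of sequential testing and bandit identification. arXiv:2612.05673.
\refitem Devroye, L. (1982). Any discrimination rule can have an arbitrarily bad probability of error for finite sample size. \textit{IEEE Trans. Pattern Anal. Mach. Intell.} \textbf{4} 154--157.
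\refitem Fogarty, C. B. (2025). Tilted sensitivity analysis in matched observational studies. arXiv:2503.09736.
\refitem Fogarty, C. B. and Small, D. S. (2016). Sensitivity analysis for multiple comparisons in matched observational studies through quadratically constrained linear programming. \textit{J. Amer. Statist. Assoc.} \textbf{111} 1820--1830.
\refitem Gastwirth, J. L., Krieger, A. M. and Rosenbaum, P. R. (2000). Asymptotic separability in sensitivity analysis. \textit{J. R. Stat. Soc. B} \textbf{62} 545--555.
\refitem Gray, R. M. (2011). \textit{Entropy and Information Theory}, 2nd ed. Springer.
\refitem Gr\"unwald, P., de Heide, R. and Koolen, W. (2024). Safe testing. \textit{J. R. Stat. Soc. B} \textbf{86} 1091--1128.
\refitem Heng, S., Chiu, E. K. and Kang, H. (2024). Towards robust matched observational studies with general treatment types: consistency, efficiency, and adaptivity. arXiv:2403.14152.
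\refitem Heng, S., Kang, H., Small, D. S. and Fogarty, C. B. (2021). Increasing power for observational studies of aberrant response: an adaptive approach. \textit{J. R. Stat. Soc. B} \textbf{83} 482--504. arXiv:1907.06770.
\refitem Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. \textit{Ann. Math. Statist.} \textbf{36} 369--401.
\refitem Howard, S. R. and Pimentel, S. D. (2021). The uniform general signed rank test and its design sensitivity. \textit{Biometrika} \textbf{108} 381--396.
\refitem Huber, P. J. (1965). A robust version of the probability ratio test. \textit{Ann. Math. Statist.} \textbf{36} 1753--1758.
\refitem Kechris, A. S. (1995). \textit{Classical Descriptive Set Theory.} Springer.
\refitem Raghavachari, M. (1970). On a theorem of Bahadur on the rate of convergence of test statistics. \textit{Ann. Math. Statist.} \textbf{41} 1695--1699.
\refitem Ram, A. and Ramdas, A. (2026). Power one sequential tests exist for weakly compact $\mathcal P$ against $\mathcal P^c$. arXiv:2604.03218.
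\refitem Rosenbaum, P. R. (2002). \textit{Observational Studies}, 2nd ed. Springer.
\refitem Rosenbaum, P. R. (2004). Design sensitivity in observational studies. \textit{Biometrika} \textbf{91} 153--164.
\refitem Rosenbaum, P. R. (2010). Design sensitivity and efficiency in observational studies. \textit{J. Amer. Statist. Assoc.} \textbf{105} 692--702.
\refitem Rosenbaum, P. R. (2012). Testing one hypothesis twice in observational studies. \textit{Biometrika} \textbf{99} 763--774.
\refitem Rosenbaum, P. R. (2015). Bahadur efficiency of sensitivity analyses in observational studies. \textit{J. Amer. Statist. Assoc.} \textbf{110} 205--217.
\refitem Rosenbaum, P. R. (2024). Bahadur efficiency of observational block designs. \textit{J. Amer. Statist. Assoc.} \textbf{119} 1871--1881.
\refitem Rosenbaum, P. R. (2025). A conditioning tactic that increases design sensitivity in observational block designs. \textit{J. R. Stat. Soc. B} \textbf{87}.
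\refitem Rosenbaum, P. R. and Silber, J. H. (2008). Aberrant effects of treatment. \textit{J. Amer. Statist. Assoc.} \textbf{103} 240--247.
\refitem Shekhar, S. (2025). Optimal anytime-valid tests for composite nulls. arXiv:2512.20039.
\refitem Tusn\'ady, G. (1977). On asymptotically optimal tests. \textit{Ann. Statist.} \textbf{5} 385--393.
\refitem Zhao, Q. (2019). On sensitivity value of pair-matched observational studies. \textit{J. Amer. Statist. Assoc.} \textbf{114} 713--722.
\par}

\section*{Appendix A: Proofs}

\subsection*{Proof of Theorem~\ref{th:two}}

For $q\in\R^m$ with ordered coordinates $q_{(1)}\leq\dots\leq q_{(m)}$, we have (Gastwirth et al., 2000)
\[
S_\Gamma(q):=\max_{p\in\cP_\Gamma}\sum_jp_jq_j=\max_{1\leq b<m}\frac{\sum_{j\leq b}q_{(j)}+\Gamma\sum_{j>b}q_{(j)}}{b+\Gamma(m-b)}.
\]
This function is convex in $q$ and $1$-Lipschitz in the maximum norm. It is continuous in $\Gamma$, tends to $q_{(m)}$ as $\Gamma\to\infty$, and is strictly increasing in $\Gamma$ unless all $q_j$ are equal. Hence $\Delta_\lambda(\Gamma)$ is continuous in $\lambda$, and continuous and strictly decreasing in $\Gamma$. By compactness of $\Lambda$, $\Delta(\Gamma)=\max_\lambda\Delta_\lambda(\Gamma)$ is strictly decreasing too.

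(i) Write $q_{i\lambda}$ for the vector $(\sum_k\lambda_kq_{ijk})_{j\in[m]}$. The means $\mu_{k,\mathbf p}$ are linear in $\mathbf p$, so the minimax theorem gives
\[
\delta_I:=\frac1I\min_{\mathbf p}\max_k(T_k-\mu_{k,\mathbf p})=\max_{\lambda\in\Lambda}\frac1I\sum_i\{(q_{i\lambda})_{J_i}-S_\Gamma(q_{i\lambda})\}.
\]
Replacing the scores by their limits changes this by $o_P(1)$. The resulting summands are Lipschitz in $\lambda$ with an integrable constant, so the law of large numbers holds uniformly on $\Lambda$. Thus $\delta_I\to\Delta(\Gamma)$ in probability.

Also $\sigma^2_{k,\mathbf p}\leq\sum_i\max_jq_{ijk}^2=O_P(I)$, uniformly in $\mathbf p$. So the left side of (\ref{eq:two}) is $I\delta_I+O_P(\sqrt I)$. The power tends to one if $\Delta(\Gamma)>0$ and to zero if $\Delta(\Gamma)<0$. These are the cases $\Gamma<\sup_\lambda\tG_\lambda$ and $\Gamma>\sup_\lambda\tG_\lambda$, respectively.

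As $\Gamma\to\infty$, $\Delta_\lambda(\Gamma)$ decreases to $\E(\psi_{J\lambda}-\max_j\psi_{j\lambda})$. If this is negative for all $\lambda$, the increasing open sets $\{\lambda:\Delta_\lambda(\Gamma)<0\}$ cover $\Lambda$. One of them then equals $\Lambda$, and $\tG_{1:K}<\infty$.

(ii) Extend $\Delta_\lambda$ to all nonnegative $\lambda$ by homogeneity, and put $f(t)=\Delta_{(1,t)}(\tG_1)$. Then $f$ is concave and $f(0)=0$. Also $\Delta_{(0,1)}(\tG_1)\leq0$. By (i), $\tG_{1:2}>\tG_1$ if and only if $f(t)>0$ for some $t>0$, that is, if and only if $f'(0+)>0$. The right derivative of $S_\Gamma(q+tq')$ at $t=0$ is the maximum of $\sum_jp_jq'_j$ over the maximizers $p$ for $q$, since $\cP_\Gamma$ is a polytope. Dominated convergence gives the stated criterion. \qed

\subsection*{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor}}

\begin{Lemma}\label{lem:types}
Under $H$ and the sensitivity model, $\E\{e^{I\widehat D_l(\Gamma)}\mid\cF\}\leq(I+1)^{M_l-1}$.
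\end{Lemma}

\begin{proof}
Given $\cF$, the coarsened strata $X_i^{(l)}$ are independent, with laws $Q_i\in\cN_{\Gamma,l}$. Their average $\bar Q$ lies in $\cN_{\Gamma,l}$ by convexity.

Let $\tau$ be a value that $\widehat P_l$ takes with positive probability. Then $\bar Q$ is positive on the support of $\tau$. Put $f=\tau/\bar Q$ on that support and $f=0$ elsewhere. On the event $\{\widehat P_l=\tau\}$,
\[
\prod_if(X_i^{(l)})=e^{I\KL(\tau\|\bar Q)}\geq e^{I\widehat D_l(\Gamma)}.
\]
By the inequality of arithmetic and geometric means,
\[
\E\Big\{\prod_if(X_i^{(l)})\,\Big|\,\cF\Big\}=\prod_i\E_{Q_i}f\leq(\E_{\bar Q}f)^I=1.
\]
So each $\tau$ contributes at most one to the expectation in the lemma. There are at most $(I+1)^{M_l-1}$ possible values of $\tau$.
\end{proof}

Let $P_l$ be the coarsening of $P$, and let $D_l(\Gamma)=\min_{Q\in\cN_{\Gamma,l}}\KL(P_l\|Q)\leq\log m$. We use the following standard facts. Divergence does not increase under a measurable map. On a finite set it is jointly lower semicontinuous. It equals the limit of the divergences on any refining sequence of finite partitions that generates the $\sigma$-field (Gray, 2011). Finally, an injective Borel map between Polish spaces is a Borel isomorphism onto a Borel set (Kechris, 1995, Section 15).

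\begin{Lemma}\label{lem:limit}
$D(\Gamma)=\sup_lD_l(\Gamma)$, and the infimum defining $D(\Gamma)$ is attained.
\end{Lemma}

\begin{proof}
Write $D_\infty=\sup_lD_l(\Gamma)$. Coarsening shows that $D_\infty\leq D(\Gamma)$. It suffices to find $Q\in\cN_\Gamma$ with $\KL(P\|Q)\leq D_\infty$. We first construct a law on a compactification of $\R^d$, and then move it back to $\R^d$.

Let $\mu_l$ be a law on $H_l^m\times[m]$ that satisfies (\ref{eq:null}) and attains $D_l(\Gamma)$. For $k\leq l$, its coarsening $\mu_{l,k}$ is a law on $H_k^m\times[m]$ that satisfies (\ref{eq:null}). Along a diagonal subsequence of $l$, $\mu_{l,k}$ converges for every $k$, say to $\bar\mu_k$. The limits are consistent under coarsening and satisfy (\ref{eq:null}).

Let $\Omega$ be the compact metrizable space of sequences $C_1\supset C_2\supset\cdots$ with $C_l\in\cC_l$. Sending $r$ to the sequence of cells that contain it is an injective Borel map. We use it to identify $\R^d$ with a Borel subset of $\Omega$. Kolmogorov's extension theorem gives a law $\bar\mu$ on $(\Omega^2)^m\times[m]$ with coarsenings $\bar\mu_k$. Inequality (\ref{eq:null}) holds for $\bar\mu$ on cylinder sets, and hence on all Borel sets by the monotone class theorem.

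Let $\bar Q$ be the law of $\obs(W,J)$ under $\bar\mu$, and let $\bar Q_k$ be its coarsening. The observed law under $\mu_{l,k}$ is at divergence at most $D_l(\Gamma)$ from $P_k$. Lower semicontinuity gives $\KL(P_k\|\bar Q_k)\leq D_\infty$ for every $k$. The cylinder partitions generate the Borel sets of $\Omega$, so $\KL(P\|\bar Q)\leq D_\infty$.

Now modify each individual's pair $(\omega,\omega')\in\Omega^2$ as follows. If both points lie in $\R^d$, leave them unchanged. If exactly one does, replace the other by it. If neither does, replace both by $0$. In the first case the pair lies in $H$ almost surely, by Assumption~\ref{as:null}, because its pair of cells lies in $H_l$ for every $l$. In the other cases the new pair lies on the diagonal.

The modification does not depend on $J$, so it preserves (\ref{eq:null}). The new observed law $Q$ therefore belongs to $\cN_\Gamma$. Coordinates in $\R^d$ were not changed, so $Q(B)\geq\bar Q(B)$ for every Borel $B\subset[m]\times(\R^d)^m$. Since $P$ is carried by this space, $dP/dQ\leq dP/d\bar Q$ almost surely under $P$. Hence $\KL(P\|Q)\leq\KL(P\|\bar Q)\leq D_\infty$.
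\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) The sets $\cN_{\Gamma,l}$ increase with $\Gamma$, which gives monotonicity. By Lemma~\ref{lem:types} and Markov's inequality, the $l$th term in (\ref{eq:pU}) is at most $\alpha$ with probability at most $\alpha/\{l(l+1)(I+1)\}$. Sum over $l$.

(ii) Almost surely, $\widehat P_l\to P_l$ for every $l$. By compactness of $\cN_{\Gamma,l}$ and lower semicontinuity, $\liminf_I\widehat D_l(\Gamma)\geq D_l(\Gamma)$. For fixed $l$, the factor in (\ref{eq:pU}) is polynomial in $I$. So, by Lemma~\ref{lem:limit},
\[
\liminf_I\{-I^{-1}\log\pv_I^U(\Gamma)\}\geq\sup_lD_l(\Gamma)=D(\Gamma).
\]

For the upper bound, let $\pv_I$ be any valid p-value, and let $Q\in\cN_\Gamma$ attain $D=D(\Gamma)<\infty$. Put $V_I=\sum_{i\leq I}\log(dP/dQ)(X_i)$. For $\epsilon>0$, a change of measure gives
\[
\PP_P\big\{\pv_I\leq e^{-I(D+2\epsilon)},\ V_I\leq I(D+\epsilon)\big\}\leq e^{I(D+\epsilon)}\,\PP_Q\big\{\pv_I\leq e^{-I(D+2\epsilon)}\big\}\leq e^{-I\epsilon}.
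\]
Since $V_I/I\to D$ almost surely, the Borel--Cantelli lemma gives $\limsup_I(-I^{-1}\log\pv_I)\leq D+2\epsilon$. This holds for every $\epsilon$, and it applies to $\pv^U$ as well.

(iii) Let $\Gamma<\Gamma^*$. Then $P\notin\cN_\Gamma$, and $D(\Gamma)>0$ because the infimum is attained. By (ii), the power of the universal test tends to one.

Suppose that $\Gamma^*<\infty$. For each $l$, we have $P_l\in\cN_{\Gamma,l}$ for all $\Gamma>\Gamma^*$. Taking a limit of the corresponding laws on the finite set $H_l^m\times[m]$ gives $P_l\in\cN_{\Gamma^*,l}$. By Lemma~\ref{lem:limit}, $P\in\cN_{\Gamma^*}$. Thus $P\in\cN_\Gamma$ for every $\Gamma\geq\Gamma^*$, and the bounds on power follow from the definitions of validity. By (i), the power of the universal test at such $\Gamma$ is at most $\alpha/(I+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Under the null, $\PP(\pv''\leq\alpha)\leq\alpha/(I+1)+\PP\{\pv'\leq\alpha I/(I+1)\}$. This proves both validity claims. The rest follows from $\pv''\leq\pv^U$ and Theorem~\ref{th:main}.
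\end{proof}

\subsection*{Proof of Theorem~\ref{th:explicit}}

Write $\TV$ for total variation distance.

\begin{Lemma}\label{lem:reduce}
Let $P$ be reducible, and let $p(\by)\in\cP_\Gamma$ be a measurable function of $\by$. For the null $H^{\cA}$, there is $Q\in\cN_\Gamma$ with
\[
\KL(P\|Q)=\E\KL\{\pi(\bY)\|p(\bY)\},\qquad \TV(P,Q)=\E\TV\{\pi(\bY),p(\bY)\}.
\]
\end{Lemma}

\begin{proof}
Draw $\bY$ from its law under $P$. Given $\bY=\by$, draw a table $W$ as follows.
\begin{itemize}
\item In case (a), put $r_{Tj}=r_{Cj}=y_j$.
\item In case (b), draw $(r_{T1},r_{C2})$ from the law of the responses given $J=1$ and $\bY=\by$. Draw $(r_{C1},r_{T2})$ from their law given $J=2$ and $\bY=\by$.
\item In case (c), put $r_{Tj}=r_{Cj}=y_j$ if $y_j\in\cA$. Otherwise draw $r_{Tj}$ and $r_{Cj}$ from $F_1$ and $F_0$ conditioned on $\cA^c$, all independently.
\end{itemize}
Wherever a conditional law is undefined, use the values in $\by$.

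In each case $W\in(H^{\cA})^m$. Moreover, if $\pi_j(\by)>0$, then $\obs(W,j)$ has the law of $X$ given $J=j$ and $\bY=\by$. Finally draw $J$ from $p(\by)$, independently of $W$, and let $Q$ be the law of $\obs(W,J)$. Then $Q\in\cN_\Gamma$. The laws $P$ and $Q$ have the same marginal for $\bY$ and the same conditional law given $(J,\bY)$, wherever the latter is defined under $P$. Both identities follow.
\end{proof}

The next lemma is a clipping argument in the manner of Huber (1965). In the language of Gr\"unwald et al.\ (2024), it identifies $p^\Gamma$ as a reverse information projection.

\begin{Lemma}\label{lem:clip}
Let $e_j=\pi_j/p^\Gamma_j$. Then $\sum_jp_je_j\leq1$ for every $p\in\cP_\Gamma$.
\end{Lemma}

\begin{proof}
By (\ref{eq:clip}), $e_j-1=(\pi_j-\Gamma a)_+/(\Gamma a)-(a-\pi_j)_+/a$. With $s=\min_jp_j$, we have $s\leq p_j\leq\Gamma s$. Therefore
\[
\sum_jp_j(e_j-1)\leq\frac sa\sum_j\{(\pi_j-\Gamma a)_+-(a-\pi_j)_+\}=\frac sa\sum_j(\pi_j-p_j^\Gamma)=0.\qedhere
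\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Put $e=e_J(\bY)$ and $D^\circ=\E_P\log e$, which is the claimed value of $D(\Gamma)$. Lemma~\ref{lem:reduce} with $p=p^\Gamma$ gives $D(\Gamma)\leq D^\circ$.

Let $Q\in\cN_\Gamma$. Under $H^{\cA}$, $\bY$ is a function of $W$, so Lemma~\ref{lem:clip} gives $\E_Qe\leq1$. By Jensen's inequality,
\begin{equation}\label{eq:dv}
\KL(P\|Q)\geq\E_P\log e-\log\E_Qe\geq D^\circ.
\end{equation}
Hence $D(\Gamma)=D^\circ$. This vanishes exactly when $\pi(\bY)\in\cP_\Gamma$ almost surely, which gives the formula for $\Gamma^*$. In case (c), $\pi_j=L(Y_j)/\sum_kL(Y_k)$, and the law of $\bY$ is equivalent to that of $m$ independent censored control responses. This gives the formula in terms of $L$.

Now let $L$ be nondecreasing. We claim that $e_j(\by)$ is nondecreasing in $y_j$. Put $\chi(t)=t-\clip(t;1,\Gamma)$ and $t=\pi_j/a$. Then $e_j=t/\clip(t;1,\Gamma)$, which is nondecreasing in $t$, and the condition on $a$ in (\ref{eq:clip}) reads
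\[
\chi(t)+\sum_{k\neq j}\chi\{tL(y_k)/L(y_j)\}=0.
\]
The left side is continuous and nondecreasing in $t$, and nonincreasing in $y_j$. Its largest root is therefore nondecreasing in $y_j$, which proves the claim.

Under $H^{\leq}$, replacing the treated response by that individual's $r_C$ cannot lower the censored response, and so cannot lower $e$. After this replacement Lemma~\ref{lem:clip} applies. Thus $\E_Qe\leq1$, and (\ref{eq:dv}) holds for the one-sided null too. The reverse inequality follows from $H^{\cA}\subset H^{\leq}$. So $D$ is unchanged, and hence so is $\Gamma^*$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:finite}}

(i) Put $n=\rho I$ and $\phi_0(\by,j,k)=\mathbf 1\{\pi_j(\by)>\Gamma\pi_k(\by)\}$. Let $a=\E\phi_0(\bY,J,J')$ and $b=\E\phi_0(\bY,J',J)$. The function $\min(n,1/b)\phi_0$ is feasible in (\ref{eq:g}), so $a\leq g(n)\max(1/n,b)$. Since $\Gamma\geq g(n)$, it follows that
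\[
\frac1{m-1}\,\E\sum_{j\neq k}(\pi_j-\Gamma\pi_k)_+=a-\Gamma b\leq\frac\Gamma n .
\]
Let $w_k=\max(\pi_k,\max_j\pi_j/\Gamma)$ and $s=\sum_k(w_k-\pi_k)$. The display gives $\E s\leq(m-1)/n$. The vector $p=w/(1+s)$ lies in $\cP_\Gamma$ and satisfies $p\geq\pi/(1+s)$, so $\TV(\pi,p)\leq s$.

By Lemma~\ref{lem:reduce}, some $Q\in\cN_\Gamma$ has $\TV(P,Q)\leq(m-1)/n$. The laws of $I$ independent strata under $P$ and $Q$ then differ by at most $(m-1)/\rho$ in total variation. Under $Q$, a valid test rejects with probability at most $\alpha$.

(ii) Put $n=I/\rho$, and let $\phi$ attain $g(n)$. Define variables in $[0,1]$ by
\[
A_i=\frac1{n(m-1)}\sum_{k\neq J_i}\phi(\bY_i,J_i,k),\qquad B_i=\frac1{n(m-1)}\sum_{k\neq J_i}\phi(\bY_i,k,J_i),
\]
and let $\xi_i=A_i/\Gamma-B_i$. Under the null, $p_{ij}\leq\Gamma p_{ik}$ gives $\E(\xi_i\mid\cF)\leq0$. By independence and Markov's inequality, it is valid to reject when $\prod_i(1+\epsilon\xi_i/4)\geq1/\alpha$.

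Under $P$, let $a=\E A_i/\Gamma\geq1/\{(1-\epsilon)n\}$. Then $\E B_i\leq(1-\epsilon)a$, so $\E\xi_i\geq\epsilon a$ and $\E\xi_i^2\leq2a$. For $|x|\leq1/2$, we have $\log(1+x)\geq x-x^2$ and $|\log(1+x)|\leq2|x|$. So $\log(1+\epsilon\xi_i/4)$ has mean at least $\epsilon^2a/8$ and variance at most $\epsilon^2a/2$. Since $Ia\geq\rho$, we have $\log(1/\alpha)\leq I\epsilon^2a/16$. By Chebyshev's inequality, the test fails to reject with probability at most $128/(\epsilon^2Ia)\leq\epsilon$. \qed

\subsection*{Proof of Theorem~\ref{th:tail}}

\emph{Validity.} Under $H^{\cA}$, the list is fixed by $\cF$ and its marks are independent. Each mark is T with odds at most $s=\Gamma/(m-1)$. By coupling, $N_k$ is stochastically no larger than the number of successes before the $k$th failure at odds $s$. Hence $k(k+1)\bar B_{k,\Gamma}(N_k)\leq\alpha$ with probability at most $\alpha/\{k(k+1)\}$. Sum over $k$.

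Under $H^{\leq}$, replace each treated response by that individual's $r_C$. The new data obey Fisher's null, and no censored response has decreased. Such a change can only create a T, move a T earlier, or delete a C. None of these lowers any $N_k$, so the original p-value is at least the new one.

\emph{The bound on $g$.} For large $n$, we have $x_n\geq c$ and $t:=L(x_n)\geq L(r_0)$. Also $L(x_n)\to\infty$, so $h(n)\geq(\theta_0/\theta_1)L(x_n)\to\infty$.

Let $\nu$ be the law of $(\bY,J',J)$, with generic point $(\by,j,k)$. Under $\nu$, $y_j$ is distributed as a censored control response. The law of $(\bY,J,J')$ has density $L(y_j)/L(y_k)\leq L(y_j)/L_{\min}$ with respect to $\nu$. For $\phi$ feasible in (\ref{eq:g}), we have $L\phi\leq t\phi+n(L-t)_+$, and so
\[
L_{\min}\,\E\phi(\bY,J,J')\leq t+n\int\{L(y_j)-t\}_+\,d\nu=n\bar F_1(x_n).
\]
Since $L(r_0)=\theta_1/\theta_0$, this gives $g(n)\leq\kappa h(n)$.

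\emph{Power.} Choose $\eta\in(0,1)$ with $(1-\eta)/(1-\epsilon)\geq(1+\eta)(1+2\eta)$. Let $n=I/\rho$ and $\Gamma=(1-\epsilon)h(n)$. Take $I$ so large that $x_n\geq c$ and $s=\Gamma/(m-1)\geq1$. Among the entries with response above $x_n$, let $U$ count the T's and $V$ the C's. Both are binomial, with
\[
v:=\E V=\rho(m-1)\theta_1\theta_0^{m-2},\qquad \E U=I\bar F_1(x_n)\theta_0^{m-1}=\frac{vs}{1-\epsilon}.
\]
Take $\rho$ so large that $v\geq1/\eta$, and put $k=\lceil(1+\eta)v\rceil\leq(1+2\eta)v$. By Chebyshev's inequality, with probability at least $1-2/(\eta^2v)$ we have both $V<k$ and $U\geq(1-\eta)\E U$. On this event, $N_k\geq U\geq(1+\eta)ks$.

For an integer $w\geq(1+\eta)ks$, $\bar B_{k,\Gamma}(w)$ is the probability that a binomial variable with parameters $w+k-1$ and $1/(1+s)$ is at most $k-1$. As $s\geq1$, the mean of this variable is at least $(1+\eta/2)(k-1)$. With $\zeta=\eta/(2+\eta)$, Chernoff's bound gives $\bar B_{k,\Gamma}(w)\leq e^{-\zeta^2(k-1)/2}$.

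It remains to choose $\rho$, independently of $I$, so large that $2/(\eta^2v)\leq\epsilon$ and $k(k+1)e^{-\zeta^2(k-1)/2}\leq\alpha$. \qed

\subsection*{Proof of Theorem~\ref{th:no}}

Let $\mathcal X$ be the set of $f\in L^2[c,c+1]$ with $0\leq f\leq2$ and $\int f=1$. In the weak topology, it is compact and metrizable. To each $f$ associate the law in case (c) for which $F_1$ has density $f$ and $F_0$ has density $2-f$. Let $\Psi_I(f)$ be the power of the given test at $\Gamma=a_I$.

The function $\Psi_I$ is continuous on $\mathcal X$. Indeed, it is a finite sum of integrals of bounded functions against tensor products of $f$ and $2-f$, and tensor products of bounded weakly convergent sequences converge weakly. So the sets
\[
U_k=\bigcup_{I\geq k}\{f:\Psi_I(f)<\alpha+1/k\}
\]
are open. They are also dense. For $f\in\mathcal X$ and $t\in(0,1)$, the function $(1-t)f+t$ has $\Gamma^*\leq4/t^2$ by Theorem~\ref{th:explicit}. By Theorem~\ref{th:main}(iii), it belongs to every $U_k$, and it tends to $f$ as $t\to0$.

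The sets $V_k=\{f:\int f^2>2-1/k\}$ are open, because the norm is weakly lower semicontinuous. They contain all members of $\mathcal X$ with values in $\{0,2\}$. These members are dense: on each interval of a fine grid, replace $f$ by a $\{0,2\}$-valued function with the same integral.

By Baire's theorem, some $f$ belongs to every $U_k$ and every $V_k$. Then $\liminf_I\Psi_I(f)\leq\alpha$. Also $\int f(2-f)\leq0$, so $f\in\{0,2\}$ almost everywhere. Taking $\phi(\by,j,k)=n\mathbf 1\{f(y_j)=2\}$ in (\ref{eq:g}) gives $g(n)=n$. \qed

\section*{Appendix B: The universal test under full matching}

In a full match, each stratum has either one treated individual or one control. Let $J_i$ index that single individual. In both cases the sensitivity model says that $p_i\in\cP_\Gamma$. In the second case, $\obs$ exchanges the roles of $r_T$ and $r_C$, which affects neither Lemma~\ref{lem:types} nor Lemma~\ref{lem:limit}.

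Enumerate the kinds of strata, by size and by the treatment of the single individual, as $t=1,2,\dots$. Sizes may be unbounded. Let $I_t$ be the number of strata of kind $t$, and attach a subscript $t$ to quantities computed within that kind. In (\ref{eq:pU}), replace $I\widehat D_l$ by $\sum_{t\leq l}I_t\widehat D_{l,t}$, where empty kinds contribute zero, and replace $M_l$ by $\sum_{t\leq l}M_{l,t}$.

The kinds are fixed by the design. Applying Lemma~\ref{lem:types} within each kind and multiplying the bounds proves Theorem~\ref{th:main}(i).

Now let the strata be i.i.d., with probability $\omega_t$ for kind $t$. Put
\[
D(\Gamma)=\sum_t\omega_tD_t(\Gamma),\qquad \Gamma^*=\sup\{\Gamma_t^*:\omega_t>0\}.
\]
For each $l$, the lower limit of $-I^{-1}\log\pv^U_I$ is at least $\sum_{t\leq l}\omega_tD_{l,t}(\Gamma)$. This increases to $D(\Gamma)$, by Lemma~\ref{lem:limit} and monotone convergence. The upper bound on slopes is trivial if $D(\Gamma)=\infty$. Otherwise it follows as before with $Q=\sum_t\omega_tQ_t$, where $Q_t$ attains $D_t(\Gamma)$. Finally, $D(\Gamma)>0$ for $\Gamma<\Gamma^*$, while for $\Gamma\geq\Gamma^*$ the law of each kind is a null law. So Theorem~\ref{th:main} and Corollary~\ref{cor} hold under full matching.

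\end{document}
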